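\documentclass[aps,pre,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Zonal jets generated by weak Rossby and drift waves: all-time bounds, limiting profile and recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous description of the nonlinear stage of the zonal modulational instability of a weak meridional Rossby or drift wave. The model is the inviscid Charney-Hasegawa-Mima equation with infinite deformation radius, or its modified plasma version with any Larmor radius. No truncation or closure is used. Let $M\ll1$ be the nonlinearity of the carrier wave, let the modulation wavenumber be of order $M$, as it is for the unstable modes, and let the perturbation share the zonal period of the carrier. We prove that for all time the zonal flow is at most of order $M^2$, and that the wave envelope obeys a cubic Schr\"odinger equation up to an $O(M)$ residual. For a small seed, the flow stays close to the family of Akhmediev breathers for times of order $M^{-3}$, far beyond the instability time $M^{-2}$. This gives the sharp maximum speed of the jet. Open sets of arbitrarily small seeds produce at least $c/M$ complete oscillations between wave and jet. For the most unstable modulation, each oscillation creates a pinched westward jet whose speed tends to $(2+2\sqrt2)M^2\beta/p^2$ as the wave and the seed become small. This is $2+\sqrt2$ times the speed given by the four-mode truncation.
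\end{abstract}

\maketitle

\section{Introduction and Motivation}

Banded east-west currents organise the circulation of the giant planets and of the Earth's atmosphere and oceans. Their plasma counterparts limit the loss of heat from fusion devices \cite{DIIH}. Such a current can appear when a single Rossby or drift wave becomes unstable to a slow transverse modulation. How strong the resulting jet becomes, what shape it takes and whether it lasts are all questions about the nonlinear stage of this instability.

The linear stage was analysed by Lorenz \cite{Lor} and Gill \cite{Gill}, and is now also the subject of rigorous work \cite{CDLW}. Manin and Nazarenko \cite{MN} predicted that the growing flow pinches into narrow jets. Connaughton, Nadiga, Nazarenko and Quinn \cite{CNNQ} simulated the Charney-Hasegawa-Mima (CHM) equation and found two regimes, distinguished by the nonlinearity $M$ of the carrier wave. Strong waves roll up into vortex streets. For weak waves the jet reaches a maximum and decays, and the system oscillates between wave and jet, apparently following the four-mode truncation (4MT). The same regimes occur in the modified plasma model \cite{Gal}. Zhu, Zhou and Dodin \cite{ZZD1} explained the transition between them within a quasilinear theory, and obtained a formula for the amplitude of the oscillating jet from the 4MT. A separate line of work derives a nonlinear Schr\"odinger (NLS) equation for the wave envelope by formal expansion \cite{CD,DA,ZZD2}.

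All these accounts of the nonlinear stage rest on simulations, closures or formal expansions. For other wave equations, the NLS approximation has been justified rigorously \cite{KSM} and used to prove nonlinear instability \cite{CS} and the occurrence of Akhmediev breathers \cite{ST}. The Gronwall estimates that usually underlie such theorems lose an exponential factor on the NLS time scale. They are therefore not suited to following many growth cycles, or growth from an arbitrarily small seed. We know of no earlier proof of the oscillatory regime for Rossby or drift waves.

In this paper we establish that regime for the full equation. We first show that the invariants confine the flow to a modulated wave and an $O(M^2)$ jet for all time, and that the envelope solves the NLS equation with a residual that never grows (Theorem~\ref{th1}). We then use the spectral invariants of the NLS equation to identify the jet over times up to $1/M$ times longer than the NLS scale (Theorem~\ref{th2}). Next we prove that the jet grows and decays at least $c/M$ times (Theorem~\ref{th3}). Finally we compare with the 4MT, and find that its error in the jet speed does not vanish as $M\to0$.

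Several ingredients are borrowed. The link between potential vorticity invariants and the mean flow underlies Shepherd's saturation bounds \cite{Shep} and the finite-amplitude non-acceleration relation of Nakamura and Zhu \cite{NZ}. Energy and compactness arguments have been used for other singular limits, for example in \cite{CR}. The facts about the NLS equation in Sec.~\ref{sec-br} belong to its classical integrable theory \cite{ZS,AK,MS,EFM,LM}, the peak-height formula is that of \cite{Chin}, and recurrence within the NLS equation itself is described in \cite{GS}. The escape argument in Sec.~\ref{sec-osc} is in the spirit of the ejection lemma of \cite{NS}.

\section{The model}

We consider
\begin{equation}\label{chm}
\zeta_t+J[\psi,\zeta]+\beta\psi_x=0,\qquad \zeta=\nabla^2\psi-F(\psi-\overline\psi),
\end{equation}
where $J[f,g]=f_xg_y-f_yg_x$, the overbar is the average over $x$, and $F\ge0$. For $F=0$ this is the CHM equation with infinite deformation radius, which is the case simulated in \cite{CNNQ}. For $F>0$ it is the modified Hasegawa-Mima equation of \cite{Gal,ZZD1,ZZD2}.

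The carrier has wavevector $(p,0)$ and the modulation has wavevector $(0,q)$. We use units in which $\beta=p=1$, so that velocities are measured in $\beta/p^2$, and we put $s=q/p$ and $m=1+F$. The streamfunction has period $2\pi$ in $x$ and $2\pi/s$ in $y$. These periods are preserved by (\ref{chm}), and they are those of the initial data for zonal modulations in \cite{CNNQ}. The restriction in $x$ matters: without it, resonant triads would grow on the shorter time scale $1/M$ \cite{Gill}. We take smooth initial data. The solutions are then smooth for all time, by the standard argument for the two-dimensional Euler equation \cite{MB}.

\subsection{Nonlinearity parameter and slow variables}

The carrier wave $\psi=(M/m)e^{i(x+t/m)}+\mathrm{c.c.}$ solves (\ref{chm}) exactly. For $F=0$, $M$ is Gill's parameter $\Psi_0p^3/\beta$. We split an arbitrary solution as
\[
\psi=\overline\psi+(\psi_1e^{ix}+\mathrm{c.c.})+\psi_h,
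\]
where $\psi_h$ contains the harmonics $|k_x|\ge2$, and we split $\zeta$ in the same way. The zonal flow is $U=-\overline\psi_y$. We define the envelope $a$ and the scaled zonal flow $u$ by
\begin{equation}\label{scal}
\psi_1=\frac Mm\,e^{it/m}a(Y,T),\qquad U=M^2u(Y,T),\qquad Y=\epsilon y,\qquad T=\tfrac12M^2t,
\end{equation}
with $\epsilon=mM/\sqrt2$. This is an exact change of variables. We also write $\mu=\epsilon^2/m=mM^2/2$.

The period in $Y$ is $\ell=2\pi/\kappa$, where $\kappa=s/\epsilon$. For weak waves the unstable band is $0<\kappa<2$, and the fastest growth is at $\kappa=\sqrt2$. The weak-wave run of \cite{CNNQ}, with $M=s=0.1$ and $F=0$, has exactly $\kappa=\sqrt2$.

Throughout, $F\ge0$ and $\kappa\in(0,2)$ are fixed and $M$ is small. Positive constants $C$ and $c$ depend only on $F$ and $\kappa$ unless we say otherwise. The spatial mean is $\av{\cdot}$, the corresponding $L^2$, $L^1$ and $L^\infty$ norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$, and Sobolev norms refer to $Y$. A star denotes complex conjugation. Note that $\av u=0$.

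\subsection{Quadratic invariants and the size of the seed}

Equation (\ref{chm}) conserves the enstrophy $\av{\zeta^2}$ and the energy $-\av{\psi\zeta}$. Evaluating them harmonic by harmonic gives
\[
\av{\zeta^2+m\psi\zeta}=\av{U_y^2-mU^2}+2\av{m|\psi_{1y}|^2+|\psi_{1yy}|^2}+\av{\zeta_h^2+m\psi_h\zeta_h}.
\]
The last term is at least $3\|\zeta_h\|^2/(3+m)$, because $k_x^2+F\ge3+m$ for these harmonics. Dividing by $mM^4$, we obtain the constant of motion
\begin{equation}\label{H}
\cH=D-\|u\|^2,\qquad D=\|a_Y\|^2+\cR,
\end{equation}
where
\[
\cR=\mu\|u_Y\|^2+\mu\|a_{YY}\|^2+\frac{\av{\zeta_h^2+m\psi_h\zeta_h}}{mM^4}\ \ge0 .
\]
The quantity $\cR$ controls all the vorticity outside the modulated wave. Indeed, write
\[
\zeta=w+r,\qquad w=-m\psi_1e^{ix}+\mathrm{c.c.},\qquad r=-U_y+(\psi_{1yy}e^{ix}+\mathrm{c.c.})+\zeta_h .
\]
Then
\begin{equation}\label{r}
\overline{w^2}=2M^2|a|^2,\qquad \|r\|\le CM^2\cR^{1/2},\qquad M\|u_Y\|\le C\cR^{1/2}.
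\end{equation}

We describe the initial perturbation, or seed, by its size $\delta$ and a function $V(Y)$:
\begin{equation}\label{delta}
\delta=\|a(0)-1\|_{H^1}+\|u(0)\|_\infty+\cR(0)^{1/2},\qquad V=u(0)+|a(0)|^2-1 .
\end{equation}
We always assume $\delta\le1$. Then $D(0)\le\delta^2$, $|\cH|\le\delta^2$ and $\|V\|_\infty\le C\delta$. Our error terms will be proportional to
\[
d(T)=D(T)^{1/2}+\delta,
\]
which vanishes for the unperturbed wave. This is what will allow arbitrarily small seeds. By (\ref{H}), $\|u\|\le d$.

Conservation of enstrophy gives $2M^2\|a\|^2\le\av{\zeta^2}\le CM^2$. Hence, at all times,
\begin{equation}\label{Lam}
\|a\|\le C,\qquad \Lambda^2:=\|a\|_\infty^2\le\|a\|^2+C\|a\|\,\|a_Y\|\le C(1+D)^{1/2}.
\end{equation}

\section{Role of the Potential Vorticity}

The invariant $\cH$ is indefinite, so it does not bound $D$ by itself. We now show that the transport of potential vorticity ties $u$ to $|a|^2$, and that this supplies the missing bound.

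\subsection{Relation between the jet and the wave}

Let $g$ be a real periodic $H^1$ function of $Y$, which we also regard as a function of $y$. Put
\[
R(y,z)=\int_0^z(z-\tau)\,g(y+\tau)\,d\tau,\qquad \mathcal C_g=\av{gU}+\av{R(y,\zeta)} .
\]
The quantity $\mathcal C_g$ is conserved. For constant $g$ it is a multiple of the enstrophy. If $\av g=0$, there is a periodic $\Gamma(y)$ with $\Gamma''=g$, and $\av{\Gamma(y+\zeta)}$ is conserved because $y+\zeta$ is carried by an incompressible flow. By Taylor's formula, $\Gamma(y+\zeta)=\Gamma(y)+\Gamma'(y)\zeta+R(y,\zeta)$, and $\av{\Gamma'\zeta}=-\av{\Gamma'U_y}=\av{gU}$.

We estimate $\av{R(y,\zeta)}$ in two steps, neither of which needs a pointwise bound on $r$. Let $K=2M\Lambda$, so that $|w|\le K$.

First we replace $\zeta$ by $w$. Since $R_z=\int_0^zg(y+\tau)\,d\tau$, for $z$ between $w$ and $w+r$ we have
\[
|R_z|\le\int_{-K}^K|g(y+\tau)|\,d\tau+|r|\,\|g\|_\infty .
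\]
Therefore
\[
|\av{R(y,\zeta)-R(y,w)}|\le2K\|g\|\,\|r\|+\|g\|_\infty\|r\|^2 .
\]

Next we replace $R(y,w)$ by $gw^2/2$. The difference is $E(y,w)$, where
\[
E(y,z)=\int_0^z(z-\tau)\,[g(y+\tau)-g(y)]\,d\tau .
\]
For $|z|\le K$ it satisfies $|E_z|\le K\int_{-K}^K|g_y(y+\tau)|\,d\tau$. Let $w_0$ be the average of $w$ over $y$. Then $\av{E(y,w_0)}=0$, as one sees by integrating over $y$ first. Also $|w_0|\le K$ and $|w-w_0|\le CM\|a_Y\|$. Therefore
\[
|\av{E(y,w)}|\le CM\|a_Y\|\,K^2\epsilon\|g_Y\|_1 .
\]

Combining the two steps with (\ref{r}) gives
\begin{equation}\label{cas}
\big|M^{-2}\mathcal C_g-\av{g(u+|a|^2)}\big|\le C\big(M\Lambda D^{1/2}\|g\|+M^2D\|g\|_\infty+M^2\Lambda^2D^{1/2}\|g_Y\|_1\big).
\end{equation}
Define $\rho$ by
\begin{equation}\label{slave}
u=1-|a|^2+V+\rho,
\end{equation}
so that $\rho=0$ at $T=0$. We apply (\ref{cas}) at times $T$ and $0$, and use (\ref{Lam}) and $\|g\|_\infty\le\|g\|+C\|g_Y\|_1$. Whenever $D(T)\le D_*$, this yields
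\begin{equation}\label{rho}
|\av{g\rho(T)}|\le C_*\,d\,\big(M\|g\|+M^2\|g_Y\|_1\big),
\end{equation}
where $C_*$ denotes a constant that may depend on $D_*$.

\subsection{Bounds for all time}

Suppose that $D(T)\le D_*$, and take $g=u(T)$ in (\ref{rho}). By (\ref{H}) and (\ref{r}), $|\av{u\rho}|\le C_*M$. By (\ref{Lam}), $\|1-|a|^2+V\|\le C(1+D)^{1/4}$. Multiplying (\ref{slave}) by $u$ and averaging, we find
\[
\|u\|^2\le C(1+D)^{1/4}\|u\|+C_*M .
\]
Hence
\[
D=\cH+\|u\|^2\le C(1+D)^{1/2}+C_*M,
\]
with $C$ independent of $D_*$. If $C_*M\le1$, this implies $D\le D_0$ for some $D_0\ge1$ independent of $D_*$. Now choose $D_*=2D_0$ and $M$ small enough. Since $D$ is continuous and $D(0)\le1$, we conclude that
\[
D(T)\le D_0\qquad\text{for all }T\in\mathbb R .
\]

Estimate (\ref{rho}) therefore holds at all times, and gives $\|\rho\|_{H^{-1}}\le CMd$. From (\ref{slave}) and (\ref{r}),
\[
M\|\rho_Y\|\le C\big(\cR(T)^{1/2}+\cR(0)^{1/2}+Md\big)\le Cd .
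\]
Taking $g=\rho$ in (\ref{rho}) then gives $\|\rho\|\le CM^{1/2}d$.

For a pointwise bound, put $\varrho=\cR(T)^{1/2}+\delta+M$ and $\theta=\max(1,1/\varrho)$. Let $g\ge0$ be a bump of unit mean and width $\theta M^2\le M$, centred at $Y_0$. It has $\|g\|\le C\theta^{-1/2}M^{-1}$ and $\|g_Y\|_1\le C\theta^{-1}M^{-2}$. Thus $|\av{g\rho}|\le C\theta^{-1/2}$, while
\[
|\rho(Y_0)-\av{g\rho}|\le C\theta^{1/2}M\|\rho_Y\|\le C\theta^{1/2}\varrho .
\]
Since $\varrho\le C$, it follows that $\|\rho\|_\infty\le C\varrho^{1/2}$. In particular $\|u\|_\infty\le C$.

\section{The Envelope Equation}

We now take the harmonic $e^{ix}$ of (\ref{chm}):
\[
(m-\partial_y^2)\psi_{1t}=i\psi_1-imU\psi_1+i(U\psi_{1y}-U_y\psi_1)_y+\cN .
\]
Here $\cN$ is the coefficient of $e^{ix}$ in $J[\psi-\overline\psi,\zeta-\overline\zeta]$. In the variables (\ref{scal}) this reads
\begin{equation}\label{exact}
(1-\mu\partial_Y^2)a_T=ia_{YY}-2iua+2i\mu(ua_Y-u_Ya)_Y+2M^{-3}e^{-it/m}\cN .
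\end{equation}
The third term on the right is $O(Md)$ in $H^{-1}$, by (\ref{r}) and the bounds just proved.

To bound $\cN$, we test it against a complex function $g(Y)$ and put $\varphi=ge^{-ix}$. The product of two first harmonics contains no first harmonic. Using this and the invariance of $\av{f_1J[f_2,f_3]}$ under cyclic permutations, we obtain
\[
\av{g\cN}=-\av{(\zeta_h/m+\psi_h)\,J[\varphi,w]}+\av{(r-\overline r)\,J[\varphi,\psi_h]}.
\]
Each term of $J[\varphi,w]$ contains a $y$ derivative of a slow function, so $\|J[\varphi,w]\|\le CM^2\|g\|_{H^1}$. Moreover,
\[
\|\psi_h\|+\|\nabla\psi_h\|\le C\|\zeta_h\|\le CM^2d,\qquad \|r\|\le CM^2,\qquad \|\nabla\varphi\|_\infty\le C\|g\|_{H^2}.
\]
Therefore $\|\cN\|_{H^{-2}}\le CM^4d$.

The operator $P=(1-\mu\partial_Y^2)^{-1}$ has norm at most one on $H^{-2}$. Since $\mu k^2/(1+\mu k^2)\le\mu^{1/2}|k|$, the operator $P-1$ has norm at most $CM$ from $H^{-1}$ to $H^{-2}$. Also $\|a_{YY}-2ua\|_{H^{-1}}\le Cd$. Applying $P$ to (\ref{exact}) gives
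\begin{equation}\label{env}
ia_T+a_{YY}-2ua=f_0,\qquad \|f_0\|_{H^{-2}}\le CMd .
\end{equation}
We substitute (\ref{slave}) and put $f=f_0+2\rho a$. Multiplication by $a\in H^1$ is bounded on $H^{-1}$, so $f$ obeys the same bound as $f_0$. We have proved the following.

\begin{theorem}\label{th1}
There are $M_0,C>0$ such that, if $M\le M_0$ and $\delta\le1$, then for every $T\in\mathbb R$
\[
\|a\|_{H^1}+\|u\|_\infty+\cR+d\le C,\qquad u=1-|a|^2+V+\rho,
\]
and
\begin{equation}\label{nlsf}
ia_T+a_{YY}+2(|a|^2-1)a=2Va+f .
\end{equation}
The errors satisfy
\[
\|f\|_{H^{-2}}+\|\rho\|_{H^{-1}}\le CMd,\qquad \|\rho\|\le CM^{1/2}d,\qquad \|\rho\|_\infty\le C(\cR^{1/2}+\delta+M)^{1/2}.
\]
\end{theorem}

In dimensional terms, the jet speed never exceeds $CM^2\beta/p^2$. The vorticity $r$ outside the modulated wave has root mean square $O(M^2)$ for all time, whereas that of the carrier is of order $M$.

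We will need to compare $a$ with a solution $b$ of the NLS equation
\begin{equation}\label{nls}
ib_T+b_{YY}+2(|b|^2-1)b=0
\end{equation}
that is bounded in $H^1$. Let $P_n$ project onto wavenumbers $|k|\le n$. Then (\ref{nlsf}) gives
\[
\Big|\frac{d}{dT}\|P_n(a-b)\|\Big|\le C\big(\|a-b\|+\|V\|_\infty+n^2M\big),\qquad \|a-b\|\le\|P_n(a-b)\|+C/n .
\]
With $n=M^{-1/3}$, Gronwall's inequality shows that for any starting time $T_0$
\begin{equation}\label{shadow}
\|a(T)-b(T)\|\le Ce^{C|T-T_0|}\big(\|a(T_0)-b(T_0)\|+\|V\|_\infty+M^{1/3}\big).
\end{equation}
Here $C$ also depends on the $H^1$ bound for $b$.

\section{Breathers and the Floquet Discriminant}\label{sec-br}

Estimate (\ref{shadow}) deteriorates exponentially. To reach longer times we use the integrability of (\ref{nls}). The material of this section is essentially classical \cite{EFM,LM}. We include the arguments because we need them for envelopes that are only known to lie in $H^1$.

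\subsection{Lax pair and Darboux transformations}

Let $Z=\mathrm{diag}(1,-1)$ and
\[
Q[b]=\begin{pmatrix}0&b\\-b^*&0\end{pmatrix},\qquad \sL=-i\lambda Z+Q,\qquad \sA=2\lambda\sL+iZ(Q_Y+|b|^2-1).
\]
For every smooth $b$, a direct calculation gives
\begin{equation}\label{zc}
\sA_Y+[\sA,\sL]=Q\big[ib_{YY}+2i(|b|^2-1)b\big].
\end{equation}
Thus (\ref{nls}) is the compatibility condition of $\Phi_Y=\sL\Phi$ and $\Phi_T=\sA\Phi$ \cite{ZS}.

The Darboux transformation \cite{MS} at $\lambda=i\sigma$, $\sigma>0$, is as follows. Take a nonzero vector solution of the linear problem at $\lambda=i\sigma$, and let $\Pi$ be the orthogonal projector onto it. Put
\begin{equation}\label{darb}
G(\lambda)=1-\frac{2i\sigma}{\lambda+i\sigma}\,\Pi,\qquad \tilde b=b+4\sigma\Pi_{12}.
\end{equation}
Then $G$ maps solutions of the linear problem for $b$ to solutions of the linear problem for $\tilde b$. This holds for the $Y$ equation alone. It also holds for the pair of equations when $b$ solves (\ref{nls}), and then $\tilde b$ solves (\ref{nls}) too. Since $G(i\sigma)=1-\Pi$, the range of $1-\Pi$ is spanned by a solution for $\tilde b$ at $\lambda=i\sigma$. The Darboux transformation with projector $1-\Pi$ takes $\tilde b$ back to $b$.

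Let $N\ge1$ be the number of unstable harmonics, that is, of integers $j\ge1$ with $j\kappa<2$. Put
\[
\sigma_j=\sqrt{1-j^2\kappa^2/4},\qquad A=1+2\sum_{j=1}^N\sigma_j .
\]
Let $\cB$ be the set of solutions of (\ref{nls}) obtained from a constant of modulus one by Darboux transformations at distinct points among $i\sigma_1,\dots,i\sigma_N$. We include the constants themselves. These are the multiple Akhmediev breathers, and we need three of their properties.

\emph{(a) They are $\ell$-periodic and tend to constants of modulus one as $T\to\pm\infty$, exponentially in every $H^k$.} For a constant of modulus one we have $\sA=2\lambda\sL$, and $\sL(i\sigma_j)$ has eigenvalues $\pm ij\kappa/2$ with eigenvectors $v_\pm$. Every solution at $i\sigma_j$ is therefore proportional to
\[
c_+v_++c_-e^{-ij\kappa Y+2j\kappa\sigma_jT}v_- .
\]
The line spanned by this vector is $\ell$-periodic and converges exponentially to a line independent of $Y$. The solution used at a later step is the image of such a vector under the earlier matrices $G(i\sigma_j)$. These have bounded inverses because the points are distinct. By induction, all the projectors are periodic and converge to constants. In the limit each $G$ acts on $\sL$ by conjugation, so it preserves $\det\sL=\lambda^2+|b|^2$.

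\emph{(b) They satisfy $\|b\|=1$ and $\|b_Y\|^2=\|1-|b|^2\|^2$.} This follows from (a), because (\ref{nls}) conserves $\|b\|$ and $\|b_Y\|^2-\|1-|b|^2\|^2$.

\emph{(c) They satisfy $|b|\le A$, and some member of $\cB$ attains this value} \cite{Chin}. The bound follows from $|\Pi_{12}|\le1/2$. To attain it, start from $b=1$ and at each of the $N$ steps use the solution equal to $(1,1)^{\mathsf T}$ at $Y=T=0$.

If $N=1$, write $\sigma=\sigma_1=\sin\phi$ and $\gamma=2\sin2\phi$, so that $\kappa=2\cos\phi$. Up to translations and a constant phase, the only nonconstant member of $\cB$ is then the Akhmediev breather \cite{AK,GS}
\begin{equation}\label{AB}
B(Y,T)=\frac{\cosh(\gamma T+2i\phi)+\sigma\cos\kappa Y}{\cosh\gamma T-\sigma\cos\kappa Y}.
\end{equation}

\subsection{Envelopes with the spectrum of a plane wave}

For periodic $b\in H^1$, let $\Phi$ be a fundamental solution of $\Phi_Y=\sL\Phi$. The monodromy matrix $\cM(Y,\lambda)=\Phi(Y+\ell)\Phi(Y)^{-1}$ is periodic in $Y$ and entire in $\lambda$. It has unit determinant and obeys $\cM_Y=[\sL,\cM]$. Its trace $\Delta(\lambda;b)$, the Floquet discriminant, is independent of $Y$ and is continuous under uniform convergence of $b$. For the plane wave,
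\[
\Delta(\lambda;1)=2\cos\ell k,\qquad k^2=\lambda^2+1 .
\]

\begin{lemma}\label{rigid}
If $b_0\in H^1$ and $\Delta(\lambda;b_0)=2\cos\ell k$ for all $\lambda$, then $b_0=b(\cdot,0)$ for some $b\in\cB$.
\end{lemma}

\emph{Proof.} The matrix $W=(k/\sin\ell k)(\cM-\cos\ell k)$ is meromorphic in $\lambda$ and satisfies
\begin{equation}\label{W}
\tr W=0,\qquad W^2=-(\lambda^2+1),\qquad W(\lambda^*)^\dagger=-W(\lambda),\qquad W_Y=[\sL,W].
\end{equation}
The second identity is the Cayley-Hamilton theorem. The third follows from $\sL(\lambda^*)^\dagger=-\sL(\lambda)$, which gives $\cM(\lambda^*)^\dagger=\cM(\lambda)^{-1}$.

For real $\lambda$, the matrix $W$ is anti-Hermitian with norm $|k|$, so it has no real poles. The non-real zeros of $\sin(\ell k)/k$ are the points $\pm i\sigma_j$, and they are simple. Gronwall's inequality gives $|\cM|\le Ce^{\ell|\mathrm{Im}\,\lambda|}$. On the circles $|\lambda|=(n+\frac12)\pi/\ell$ with $n$ large, $|\sin\ell k|\ge ce^{\ell|\mathrm{Im}\,\lambda|}$. Hence $W$ is rational in $\lambda$, is $O(\lambda)$ at infinity, and has at most simple poles at $\pm i\sigma_j$.

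We remove the poles one pair at a time. The residue $S(Y)$ at $i\sigma_j$ is periodic and obeys $S^2=0$ and $S_Y=[\sL,S]$. Either it vanishes identically, or it has rank one everywhere and its range is spanned by a solution of the $Y$ equation at $i\sigma_j$. In the second case we apply (\ref{darb}) with this solution, and obtain a periodic $\tilde b\in H^1$.

In an orthonormal basis whose first vector spans the range of $S$, only the entry $W_{12}$ has a pole at $i\sigma_j$. The identity $W_{11}^2+W_{12}W_{21}=-k^2$ then forces $W_{21}(i\sigma_j)=0$. In the same basis $G=\mathrm{diag}(z,1)$, with $z=(\lambda-i\sigma_j)/(\lambda+i\sigma_j)$. So $\tilde W=GWG^{-1}$, whose off-diagonal entries are $zW_{12}$ and $W_{21}/z$, is regular at $i\sigma_j$. Since $G(\lambda^*)^\dagger=G(\lambda)^{-1}$, the matrix $\tilde W$ satisfies (\ref{W}) for $\tilde b$. It is therefore regular at $-i\sigma_j$ too, and it has no new poles.

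After at most $N$ steps we reach $W=\lambda W_1+W_0$. The terms of order $\lambda^2$ in (\ref{W}) give $W_1=\mp iZ$, and we may take the upper sign by replacing $W$ with $-W$. The terms of order $\lambda$ give $[Z,W_0-Q]=0$ and $ZW_0+W_0Z=0$. Thus $W=\sL$, and (\ref{W}) says that the final potential is a constant of modulus one.

Reversing the steps expresses $b_0$ through Darboux transformations of that constant. Extending the solutions used at $T=0$ to solutions of both linear equations gives the required $b\in\cB$. \hfill$\square$

\section{Nonlinear Evolution}

\subsection{Shape and strength of the jet}

The discriminant of the true envelope changes only slowly. By variation of constants,
\[
\frac{d}{dT}\Delta(\lambda;a)=\int_0^\ell\tr\big(\cM\,Q[a_T]\big)\,dY .
\]
We insert (\ref{nlsf}). By (\ref{zc}), the NLS terms contribute $\int_0^\ell\partial_Y\tr(\cM\sA)\,dY=0$. Since $a$ is bounded in $H^1$, the equation $\cM_Y=[\sL,\cM]$ bounds $\cM$ in $H^2$, which is exactly what is needed to pair it with $f$. Theorem~\ref{th1} thus gives, for each $\lambda$,
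\begin{equation}\label{drift}
|\Delta(\lambda;a(T))-\Delta(\lambda;a(0))|\le C_\lambda\Theta(T),\qquad
\Theta(T)=\Big|\int_0^T\big(MD^{1/2}+\delta\big)\,dT'\Big| .
\end{equation}
We always have $\Theta(T)\le C(M+\delta)|T|$, and $\Theta$ advances more slowly while the flow is near a plane wave.

We measure the distance of the whole flow at time $T$ from a profile $b(Y)$ by
\[
\cE(T;b)=\|a(T)-b\|_{H^1}+\big\|u(T)-1+|b|^2\big\|_\infty+\cR(T).
\]

\begin{theorem}\label{th2}
For every $\eta>0$ there is $c_\eta>0$ such that the following holds if $M+\delta\le c_\eta$ and $\Theta(T_0)\le c_\eta$.
\begin{enumerate}
\item[(i)] There is $b\in\cB$ with $\cE(T_0+\tau;b(\tau))\le\eta$ for all $|\tau|\le1/\eta$.
\item[(ii)] There are $T\in[T_0,T_0+1/c_\eta]$ and a real $\vartheta$ with $\cE(T;e^{i\vartheta})\le\eta$.
\end{enumerate}
In particular, for some $c'_\eta>0$,
\begin{equation}\label{sharp}
1-A^2-\eta\le\frac{U}{M^2}\le1+\eta\qquad\text{for all $y$ and all}\quad |t|\le\frac{c'_\eta}{M^2(M+\delta)} .
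\end{equation}
The constant $A$ cannot be lowered.
\end{theorem}

\emph{Proof.} Suppose that (i) or (ii) fails for a sequence of solutions and times $T_n$, with the constants $c_n$ tending to zero. By Theorem~\ref{th1}, a subsequence of $a_n(T_n)$ converges to some $b_0$, weakly in $H^1$ and uniformly. Since $a_n(0)\to1$, estimate (\ref{drift}) shows that $\Delta(\lambda;b_0)=2\cos\ell k$. Lemma~\ref{rigid} provides $b\in\cB$ with $b(0)=b_0$.

Let $\tau_n\to\tau$ be any convergent sequence, and evaluate the $n$th solution at $T_n+\tau_n$. By (\ref{shadow}), $a_n\to b(\tau)$ in $L^2$, hence also weakly in $H^1$ and uniformly. By Theorem~\ref{th1}, $u_n\to1-|b(\tau)|^2$ in $L^2$. Since $\cH_n\to0$, equation (\ref{H}) and property (b) give
\[
\|\partial_Ya_n\|^2+\cR_n=\cH_n+\|u_n\|^2\longrightarrow\|1-|b(\tau)|^2\|^2=\|b_Y(\tau)\|^2 .
\]
Weak lower semicontinuity of the norm now forces $\cR_n\to0$ and $a_n\to b(\tau)$ in $H^1$. The last estimate of Theorem~\ref{th1} gives $\|\rho_n\|_\infty\to0$.

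Thus $\cE(T_n+\tau;b(\tau))\to0$, locally uniformly in $\tau$, and (i) holds for large $n$. By property (a) there is a fixed $\tau>0$ at which $b(\tau)$ is as close as we wish to a constant of modulus one, so (ii) also holds for large $n$. This is a contradiction. The bound (\ref{sharp}) follows from (i) and property (c).

For sharpness, take $b\in\cB$ with $|b(0,0)|=A$, with its phase chosen so that $b\to1$ as $T\to-\infty$. Use the data $a(0)=b(-T_*)$, $u(0)=1-|a(0)|^2$ and $\psi_h(0)=0$. They are admissible because $\|b\|=1$, and they have $V=0$. By (a), $\delta$ is exponentially small in $T_*$, so for large $T_*$ and small $M$ the time $T_*$ lies in the range (\ref{sharp}). Now let $M\to0$ with $T_*$ fixed. By (\ref{shadow}) and Theorem~\ref{th1}, $u(T_*)\to1-|b(\cdot,0)|^2$ in $L^2$. Hence $\limsup_{M\to0}\min_Yu(T_*)\le1-A^2$. \hfill$\square$

\medskip
For seeds with $\delta\le M$, the range in (\ref{sharp}) has length of order $M^{-3}$. The bound is asymmetric: eastward speeds are limited to about $M^2$, whereas the westward jet can reach $(A^2-1)M^2$.

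\subsection{Oscillations between the wave and the jet}\label{sec-osc}

Theorem~\ref{th2} says that a jet, once formed, decays. We still have to show that it forms, and forms again. In this subsection we assume that no harmonic is marginal, that is, $j\kappa\ne2$ for all integers $j$. We also assume $\cH\le0$. Put
\[
n=\|u\|,\qquad \nu=\|V\|_\infty+M^{1/2}\delta .
\]
Then $D\le n^2$ by (\ref{H}). Write $a=a_0+\tilde a$ with $a_0=\av a$, and $a_0^*\tilde a=\xi+i\chi$ with $\xi$ and $\chi$ real. Denote the coefficients of $e^{ij\kappa Y}$ by a subscript $j$, and define the real quantity
\[
I=\sum_{1\le|j|\le N}\xi_j^*\chi_j .
\]
Since $\|\tilde a\|_{H^1}\le Cn$, we have $|I|\le Cn^2$ at all times.

Let $\omega>0$ be small, let $M\le\omega^2$, and consider a time at which
\begin{equation}\label{quiet}
\nu/\omega\le n\le\omega .
\end{equation}
By Theorem~\ref{th1} and (\ref{env}), the norms $\|V\|$, $\|\rho\|$ and $\|f_0\|_{H^{-2}}$ are all $O(\omega n)$. The mean and the fluctuating part of (\ref{slave}) give
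\[
|a_0|^2=1+O(\omega n),\qquad \|u+2\xi\|=O(\omega n).
\]
Equation (\ref{env}) then gives $\dot a_0=O(\omega n)$ and, for $1\le|j|\le N$,
\[
\dot\xi_j=j^2\kappa^2\chi_j+O(\omega n),\qquad \dot\chi_j=(4-j^2\kappa^2)\xi_j+O(\omega n).
\]
Consequently
\[
\dot I\ge\Sigma-C\omega n^2,\qquad \Sigma=\sum_{1\le|j|\le N}(4-j^2\kappa^2)|\xi_j|^2 .
\]

The sign of $\cH$ forces the unstable harmonics to dominate. Indeed, $\|a_Y\|^2\le n^2$ implies $\|\xi_Y\|^2\le4\|\xi\|^2+C\omega n^2$, which is the inequality
\[
\sum_{|j|>N}(j^2\kappa^2-4)|\xi_j|^2\le\Sigma+C\omega n^2 .
\]
Since $N\kappa<2<(N+1)\kappa$, we get
\[
n^2\le4\|\xi\|^2+C\omega n^2\le C\Sigma+C\omega n^2 .
\]
We now fix $\omega$, depending only on $F$ and $\kappa$, so small that
\begin{equation}\label{vir}
\dot I\ge cn^2\qquad\text{whenever (\ref{quiet}) holds.}
\end{equation}
We apply this to two kinds of seed.

\emph{Seeds with negative $\cH$.} Suppose that
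\begin{equation}\label{cone}
h:=-\cH>(\nu/\omega)^2 .
\end{equation}
Then $n^2=D+h\ge h$, so the first inequality in (\ref{quiet}) always holds. On any time interval where $n\le\omega$, we have $\dot I\ge cn^2\ge c(|I|+h)$ and $|I|\le C$. For small $\delta$, the length of such an interval and the integral of $n$ over it therefore satisfy
\begin{equation}\label{len}
\int dT\le C\int\frac{dI}{|I|+h}\le C\log\frac1h,\qquad \int n\,dT\le C\int\frac{dI}{|I|^{1/2}}\le C .
\end{equation}
Over the interval, $\Theta$ increases by at most $C(M+\delta\log(1/h))$.

Condition (\ref{cone}) is open, and it is met by arbitrarily small seeds. An example is
\begin{equation}\label{ex}
a(0)=1+\alpha\cos\kappa Y,\qquad u(0)=-2\alpha\cos\kappa Y,\qquad \psi_h(0)=0,\qquad \alpha>0 .
\end{equation}
Here $\delta\le C\alpha$, $V=\alpha^2\cos^2\kappa Y$ and $h=\frac12\alpha^2(4-\kappa^2+O(M^2))$. So (\ref{cone}) holds whenever $\alpha$ and $M$ are small, with no relation required between them.

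\emph{The unstable eigenvector of the 4MT.} This is the seed used in \cite{CNNQ}. Put $a=1+(\hat\xi+i\hat\chi)\cos\kappa Y$, $u=\hat u\cos\kappa Y$ and $\psi_h=0$. Linearising (\ref{exact}) and the zonal equation $U_t=\overline{\psi_x\zeta}$ gives
\[
(1+\mu\kappa^2)\hat\xi_T=\kappa^2\hat\chi,\qquad (1+\mu\kappa^2)\hat\chi_T=-\kappa^2\hat\xi-2(1-\mu\kappa^2)\hat u,\qquad \hat u_T=-2\kappa^2\hat\chi .
\]
The growing solution has
\[
\hat u=-2(1+\mu\kappa^2)\hat\xi,\qquad \kappa\hat\chi=\hat\xi\sqrt{4(1-\mu^2\kappa^4)-\kappa^2}.
\]
For such a seed,
\[
\cH=\tfrac12\big[\kappa^2(1+\mu\kappa^2)(\hat\xi^2+\hat\chi^2)-(1-\mu\kappa^2)\hat u^2\big]=0,
\]
while $I(0)\ge c\delta^2$ and $\nu\le C\delta(\delta+M^{1/2})$. As long as $I\ge I(0)$, we have $n\ge c\delta\ge\nu/\omega$, provided that $M+\delta$ is small. By (\ref{vir}), $I$ therefore increases until $n$ reaches $\omega$. The estimates (\ref{len}) hold on this first interval, with $\delta^2$ in place of $h$.

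We can now count the oscillations. Fix a small $\eta<\omega$. A \emph{cycle} is a time interval at each end of which $\cE(T;e^{i\vartheta})\le\eta$ for some $\vartheta$, and inside which $\|u\|$ reaches $\omega$.

Take $M+\delta\le\min(\eta,c_\eta)$ and put $T_0'=0$. Given $T_{i-1}'$, let $T_i$ be the first later time at which $n=\omega$. If $\Theta(T_i)\le c_\eta$, Theorem~\ref{th2}(ii) supplies a time $T_i'\in(T_i,T_i+1/c_\eta]$ that completes a cycle. Under (\ref{cone}), each cycle increases $\Theta$ by at most $C_\eta(M+\delta\log(1/h))$. The construction continues as long as $\Theta\le c_\eta$. For the eigenvector it yields the first cycle, since $\Theta(T_1)\le C(M+\delta\log(1/\delta))$.

When $N=1$, each cycle passes through the full peak of the breather. To see this, apply Theorem~\ref{th2}(i) at $T_i$, with $\eta<\omega/2$. The resulting $b$ has $\|1-|b(0)|^2\|\ge\omega/2$. It is therefore a translate of (\ref{AB}), up to a phase, whose peak occurs at a time $\tau$ with $|\tau|\le\tau_0$, where $\tau_0$ does not depend on $\eta$. By (b), $\|1-|B|^2\|=\|B_Y\|$, and this has a positive minimum $\omega_0$ on $|T|\le\tau_0$. If $\eta<\min(1/\tau_0,\omega_0/2)$, then $n>\eta$ between $T_i$ and $T_i+\tau$. Neither end of the cycle can lie there, so $T_{i-1}'<T_i+\tau<T_i'$. At the time $T_i+\tau$ the zonal flow is within $\eta$ of a translate of
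\begin{equation}\label{peak}
u_*(Y)=1-|B(Y,0)|^2=1-\Big(\frac{2(1-\sigma^2)}{1-\sigma\cos\kappa Y}-1\Big)^2 .
\end{equation}
We have proved the following.

\begin{theorem}\label{th3}
Assume that $j\kappa\ne2$ for all integers $j$. There are $\omega,C>0$, and for every small $\eta>0$ there is $c>0$ depending also on $\eta$, such that the following holds when $M+\delta\le c$.
\begin{enumerate}
\item[(i)] If the seed satisfies (\ref{cone}), the solution performs at least
\[
\Big\lfloor\frac{c}{M+\delta\log(1/h)}\Big\rfloor
\]
consecutive cycles. Moreover, every interval of length $C\log(1/h)$ on the whole $T$ axis contains a time at which $\|u\|\ge\omega$.
\item[(ii)] If the seed is a nonzero multiple of the unstable eigenvector of the 4MT, the solution performs at least one cycle.
\item[(iii)] If $1<\kappa<2$, each of these cycles contains a time at which $U/M^2$ is uniformly within $\eta$ of a translate of the profile (\ref{peak}).
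\end{enumerate}
\end{theorem}

In particular, at a fixed small $M$, all sufficiently small seeds of the form (\ref{ex}) give a number of cycles at least of order $1/M$.

\section{Comparison of the 4MT with the Full System}

Consider the case $1<\kappa<2$ of a single unstable harmonic. By Theorems~\ref{th2} and~\ref{th3}, the maximum westward speed in a cycle of the full system is
\begin{equation}\label{true}
U_{\rm max}=\big(4\sigma(1+\sigma)+o(1)\big)\,\frac{M^2\beta}{p^2}\qquad\text{as }M,\delta\to0 .
\end{equation}

The 4MT was solved exactly in \cite{ZZD1}. For an infinitesimal seed and $s\to0$, its sinusoidal jet reaches $\sqrt2/p$ times the linear growth rate; see Eqs.~(46) and (55) there. In our units the growth rate is $\gamma M^2/2$, so that
\[
U^{\rm 4MT}_{\rm max}=\big(2\sqrt2\,\sigma\sqrt{1-\sigma^2}+o(1)\big)\,\frac{M^2\beta}{p^2},\qquad
\frac{U_{\rm max}}{U^{\rm 4MT}_{\rm max}}\longrightarrow\sqrt{\frac{2(1+\sigma)}{1-\sigma}} .
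\]
The ratio exceeds $\sqrt2$ throughout this range of $\kappa$. The 4MT therefore underestimates the jet by a finite factor, however weak the carrier is.

For the most unstable modulation we have $\sigma=1/\sqrt2$, and the limiting jet is
\[
U=\frac{M^2\beta}{p^2}\left[1-\frac{\cos^2qy}{(\sqrt2-\cos qy)^2}\right].
\]
It has a narrow westward core of speed $(2+2\sqrt2)M^2\beta/p^2\approx4.83\,M^2\beta/p^2$, flanked by eastward flow of maximum speed $M^2\beta/p^2$. The 4MT gives $1.41\,M^2\beta/p^2$ in both directions, which is too small for the core by the factor $2+\sqrt2$.

The good agreement reported in \cite{CNNQ} concerned the amplitude of the fundamental zonal mode. Expanding (\ref{peak}) with the Poisson kernel gives
\[
u_*=-8\cos^2\!\phi\,\sum_{j\ge1}j\tan^j(\phi/2)\cos j\kappa Y .
\]
For the most unstable modulation the fundamental has amplitude $4(\sqrt2-1)\approx1.66$, only $17\%$ above the 4MT value. Most of the peak speed is carried by the higher harmonics, which that diagnostic does not record. Pinching is thus a leading-order effect for weak waves as well as for strong ones.

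\section{Summary and Conclusions}

We have proved that the oscillatory regime found numerically in \cite{CNNQ} occurs in the untruncated inviscid equations, and we have determined its limiting form. For all time the zonal flow is $O(M^2)$, and the envelope satisfies a cubic Schr\"odinger equation with an $O(M)$ residual. For small seeds the jet is described by Akhmediev breathers over times of order $M^{-3}$, and its speed obeys the sharp bound (\ref{sharp}). Open sets of arbitrarily small seeds give at least $c/M$ complete oscillations, and the jet keeps regaining a strength of order $M^2$ for all time. The exact limit (\ref{true}) corrects the amplitude predicted by the 4MT.

Theorem~\ref{th1} also shows that a sufficiently weak wave cannot break down into broadband turbulence while the flow keeps the zonal period of the carrier: the fraction of the enstrophy outside the modulated wave stays $O(M^2)$. This suggests that the late turbulence seen for weak waves in \cite{CNNQ} involves modes that break this periodicity.

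The results are asymptotic in $M$. We have not evaluated the constants, and those of Theorems~\ref{th2} and~\ref{th3} come from a compactness argument, so we do not claim that $M=0.1$ lies in the proved range. We have not treated dissipation, oblique carriers or the vortex streets formed by strong waves. It also remains open whether complete returns to the plane wave continue beyond order $1/M$ cycles, or whether the oscillation eventually relaxes to a steady pinched jet.

\begin{thebibliography}{99}

\bibitem{DIIH} P.~H. Diamond, S.-I. Itoh, K. Itoh and T.~S. Hahm, Plasma Phys. Control. Fusion \textbf{47}, R35 (2005).

\bibitem{Lor} E.~N. Lorenz, J. Atmos. Sci. \textbf{29}, 258 (1972).

\bibitem{Gill} A.~E. Gill, Geophys. Fluid Dyn. \textbf{6}, 29 (1974).

\bibitem{CDLW} R.~M. Chen, T. Dai, Z. Lin and D. Wang, \emph{On the stability and instability of a family of $\beta$-plane steady flows}, arXiv:2612.34232.

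\bibitem{MN} D.~Y. Manin and S.~V. Nazarenko, Phys. Fluids \textbf{6}, 1158 (1994).

\bibitem{CNNQ} C. Connaughton, B.~T. Nadiga, S. Nazarenko and B. Quinn, J. Fluid Mech. \textbf{654}, 207 (2010); arXiv:0905.2243.

\bibitem{Gal} S. Gallagher, B. Hnat, C. Connaughton, S. Nazarenko and G. Rowlands, Phys. Plasmas \textbf{19}, 122115 (2012).

\bibitem{ZZD1} H. Zhu, Y. Zhou and I.~Y. Dodin, New J. Phys. \textbf{21}, 063009 (2019). Equation numbers refer to arXiv:1902.04970.

\bibitem{CD} S. Champeaux and P.~H. Diamond, Phys. Lett. A \textbf{288}, 214 (2001).

\bibitem{DA} R.~L. Dewar and R.~F. Abdullatif, \emph{Zonal flow generation by modulational instability}, arXiv:physics/0610016.

\bibitem{ZZD2} Y. Zhou, H. Zhu and I.~Y. Dodin, Plasma Phys. Control. Fusion \textbf{61}, 075003 (2019); arXiv:1902.06870.

\bibitem{KSM} P. Kirrmann, G. Schneider and A. Mielke, Proc. Roy. Soc. Edinburgh A \textbf{122}, 85 (1992).

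\bibitem{CS} G. Chen and Q. Su, Commun. Math. Phys. \textbf{402}, 1345 (2023).

\bibitem{ST} G. Schneider and N. Thorin, \emph{About the occurrence of Akhmediev breathers in dispersive systems}, arXiv:2611.24514.

\bibitem{Shep} T.~G. Shepherd, J. Fluid Mech. \textbf{196}, 291 (1988).

\bibitem{NZ} N. Nakamura and D. Zhu, J. Atmos. Sci. \textbf{67}, 2701 (2010).

\bibitem{CR} D. Chiron and F. Rousset, SIAM J. Math. Anal. \textbf{42}, 64 (2010).

\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).

\bibitem{AK} N.~N. Akhmediev and V.~I. Korneev, Theor. Math. Phys. \textbf{69}, 1089 (1986).

\bibitem{MS} V.~B. Matveev and M.~A. Salle, \emph{Darboux Transformations and Solitons} (Springer, 1991).

\bibitem{EFM} N. Ercolani, M.~G. Forest and D.~W. McLaughlin, Physica D \textbf{43}, 349 (1990).

\bibitem{LM} Y. Li and D.~W. McLaughlin, Commun. Math. Phys. \textbf{162}, 175 (1994).

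\bibitem{Chin} S.~A. Chin, O.~A. Ashour, S.~N. Nikoli\'c and M.~R. Beli\'c, Phys. Lett. A \textbf{380}, 3625 (2016); arXiv:1607.04504.

\bibitem{GS} P.~G. Grinevich and P.~M. Santini, Nonlinearity \textbf{31}, 5258 (2018).

\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Invariant Manifolds and Dispersive Hamiltonian Evolution Equations} (European Mathematical Society, 2011).

\bibitem{MB} A.~J. Majda and A.~L. Bertozzi, \emph{Vorticity and Incompressible Flow} (Cambridge University Press, 2002).

\end{thebibliography}

\end{document}
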